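\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Lagrangian fibrations over Calabi--Eckmann manifolds]{Compact holomorphic symplectic manifolds fibred over Calabi--Eckmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Calabi--Eckmann manifold $S^{2p+1}\times S^{2q+1}$, $p,q\ge1$, is the base of a Lagrangian fibration on a compact holomorphic symplectic manifold with fundamental group $\Z^2$. The construction joins any number of K3 surfaces into one holomorphic symplectic manifold whose tangent bundle is indecomposable. It also shows that every finite group is the fundamental group of the base of a Lagrangian fibration, and a retract of that of the total space.
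\end{abstract}

\maketitle

\section{Introduction}

Few constructions of compact non-K\"ahler holomorphic symplectic manifolds are known. Besides solvmanifolds, flat bundles over them and flops of hyperk\"ahler manifolds, the main ones start from a primary Kodaira surface. They give its Douady spaces of points, its compact moduli spaces of stable sheaves \cite{Toma}, and the simply connected manifolds of Guan and Bogomolov \cite{Guan,Bogomolov}.

These manifolds are studied through their Lagrangian fibrations. This is how the two-dimensional moduli spaces were identified in \cite{AMT}; see \cite{Boulter} for higher-dimensional moduli spaces and \cite{KR} for Bogomolov--Guan manifolds. In these three cases the total space is non-K\"ahler but the base is projective. For an irreducible hyperk\"ahler manifold, a smooth base is necessarily a projective space \cite{Hwang,GL}, and the removal of the smoothness assumption is announced in \cite{OpenAI}. One may thus ask whether a simply connected base is always projective. One may also ask whether several hyperk\"ahler manifolds can be assembled into a holomorphic symplectic manifold which does not split.

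In this paper, we answer the first question negatively and the second one positively. We prove that every holomorphic principal elliptic bundle $B$ over a product of projective spaces is the base of a Lagrangian fibration on a compact holomorphic symplectic manifold $M$, with $\pi_1(M)\cong\pi_1(B)\times\Z^2$. Principal bundles whose fibre is a real torus of any even dimension are bases too, for a suitable complex structure (Theorem \ref{thm:main}). In particular, every even-dimensional product of odd-dimensional spheres occurs. The smallest example with a simply connected non-K\"ahler base is a sixfold fibred over $S^3\times S^3$.

Taking more factors, we obtain in each even dimension $2m+2\ge6$ a manifold with fundamental group $\Z^2$ and $b_2\ge16m$, whose symplectic reduction by an elliptic curve is a product of $m$ K3 surfaces. On each of its finite covers the tangent bundle is indecomposable and the holomorphic 2-form is unique up to a scalar (Theorem \ref{thm:irreducible}). We also show that every finite group is a retract of the fundamental group of a compact holomorphic symplectic manifold (Theorem \ref{thm:finite}), whereas in the K\"ahler case these fundamental groups are torsion-free.

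The idea is the following. Let $Y\to P$ be a Lagrangian fibration and $B\to P$ a principal bundle with fibre an elliptic curve $T$. The differentials of the transition functions of $B$, multiplied by a parameter $z\in\C$, act on $Y$ by translations, and we use them to reglue $Y\times_PB$. The error that this produces in the symplectic form of $Y$ cancels the error produced by the transition functions in the form $dz\wedge du$ on $\C\times T$. For suitable $Y$ the result is doubly periodic in $z$, so it has a compact quotient.

The regluings of $Y$ that appear here go back to Kodaira's theory of elliptic surfaces, and are known in higher dimension as Shafarevich--Tate or degenerate twistor deformations \cite{Markman,Verbitsky,AR}. The closest earlier construction known to us belongs to real symplectic geometry: Kotschick \cite{Kotschick} obtained free symplectic circle actions with contractible orbits from a circle bundle over a loop of K3 surfaces. Reduction by an elliptic curve is the main step in \cite{Bogomolov}; here we go in the opposite direction.

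In the last section, we prove a partial converse. If the reduction of a compact holomorphic symplectic manifold by an elliptic curve is simply connected and K\"ahler, then the Chern class of the elliptic bundle over it has the same shape as in our examples. Our method does not produce simply connected total spaces, since they all map onto a complex torus.

\section{Translations in Lagrangian fibrations}
\label{sec:translations}

A {\em holomorphic symplectic manifold} $(Y,\sigma)$ is a connected complex manifold with a closed non-degenerate holomorphic 2-form. By a {\em Lagrangian fibration} we mean a proper surjective holomorphic map $f:Y\to P$ to a complex manifold, whose fibres are connected of dimension $\frac12\dim Y$ and whose smooth fibres are Lagrangian. We write $\cT_Y$ for the holomorphic tangent bundle.

We first recall the action of the cotangent bundle of $P$ on $Y$. For a holomorphic 1-form $\alpha$ on an open set $U\subset P$, define the vector field $X_\alpha$ on $f^{-1}(U)$ by $\iota_{X_\alpha}\sigma=f^*\alpha$. We have $df(X_\alpha)=0$ along the smooth fibres, hence everywhere. Since $f$ is proper, $X_\alpha$ is complete. Its time-one map $t_\alpha$ is called the {\em translation} by $\alpha$.

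\begin{lemma}
\label{lem:translations}
One has $t_{\alpha+\beta}=t_\alpha\circ t_\beta$ and $t_\alpha^*\sigma=\sigma+f^*d\alpha$. If $\omega^1,\dots,\omega^k$ are closed holomorphic 1-forms on $U$, then the map $\Phi:f^{-1}(U)\times\C^k\to f^{-1}(U)$ given by $\Phi(y,z)=t_{\sum z_j\omega^j}(y)$ satisfies
\[
\Phi^*\sigma=\sigma+\sum_jdz_j\wedge f^*\omega^j .
\]
\end{lemma}

\begin{proof}
Along the fibre over a point $p$, the field $X_\alpha$ depends only on $\alpha(p)$. To check the first formula on this fibre we may therefore suppose $\alpha$ and $\beta$ exact. Then $X_\alpha$ and $X_\beta$ commute, because functions pulled back from $P$ Poisson commute.

The Lie derivative of $\sigma$ along $X_\alpha$ is $f^*d\alpha$. This form is invariant under the flow, which gives the second formula. It follows that $\Phi^*\sigma$ restricts to $\sigma$ on each slice $z=\mathrm{const}$. Finally, the contraction of $\Phi^*\sigma$ with $\partial/\partial z_j$ is $\Phi^*(\iota_{X_{\omega^j}}\sigma)=f^*\omega^j$.
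\end{proof}

Let $V_f\subset\Omega^1_P$ be the sheaf of those forms $\alpha$ for which $t_\alpha$ is the identity. By Lemma \ref{lem:translations}, it is a sheaf of abelian groups and its sections are closed. If $\sigma$ is multiplied by $a\in\C^*$, then so is $V_f$.

Suppose that $P=\PP^n$. Let $(g_{ab})$ be transition functions for $\cO(1)$, and denote by $h$ the generator of $H^1(\PP^n,\Omega^1)$ given by the cocycle $\frac1{2\pi i}d\log g_{ab}$. The {\em period group} of $f$ is
\[
\Pi(f):=\{\lambda\in\C\ :\ \lambda h\text{ lies in the image of }H^1(\PP^n,V_f)\}.
\]

We shall work with one particular K3 surface. Let $f_1:S\to\PP^1$ be the minimal elliptic surface with Weierstrass equation
\[
y^2=x^3+t^5(t^2+1).
\]
It has a section and two fibres of type $II^*$, over $0$ and $\infty$. Put $\rho=e^{2\pi i/3}$.

\begin{lemma}
\label{lem:K3}
The symplectic form $\sigma$ of $S$ can be scaled so that $\Z[\rho]\subset\Pi(f_1)$.
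\end{lemma}

\begin{proof}
The period lattice of each smooth fibre is stable under multiplication by $\rho$. A translation which is trivial on the smooth fibres is trivial, so $V_{f_1}$ and $\Pi(f_1)$ are $\Z[\rho]$-modules. It thus suffices to show that $\Pi(f_1)\ne0$.

The form $\sigma$ identifies $\omega_{S/\PP^1}$ with $f_1^*\cT_{\PP^1}$, and relative duality \cite[III.12]{BHPV} gives an isomorphism $R^1f_{1*}\cO_S\cong\Omega^1_{\PP^1}$. On a smooth fibre $C$, its composition with $\alpha\mapsto X_\alpha|_C$ is, after multiplication by a constant independent of $C$, the usual isomorphism
\[
H^1(C,\cO_C)\cong H^0(C,\omega_C)^*=H^0(C,\cT_C).
\]
The latter takes $H^1(C,\Z)$ to the period lattice. Hence $R^1f_{1*}\Z$ is mapped into $V_{f_1}$.

The real span of $\mathrm{NS}(S)^\perp\subset H^2(S,\Z)$ contains the class of $\mathrm{Re}\,\sigma$. We can therefore choose $\gamma\in\mathrm{NS}(S)^\perp$ with non-zero image in $H^2(S,\cO_S)$. This class restricts to zero on every fibre, so the Leray spectral sequence associates to it an element of $H^1(\PP^1,R^1f_{1*}\Z)$. By functoriality, the image of this element in $H^1(\PP^1,R^1f_{1*}\cO_S)=H^2(S,\cO_S)$ is that of $\gamma$, which is non-zero.
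\end{proof}

We fix such a form $\sigma$. The Hilbert scheme $S^{[n]}$, with the induced form, is an irreducible hyperk\"ahler manifold \cite{Beauville}. In particular, it is simply connected, it has no non-zero holomorphic 1-forms, and every endomorphism of its tangent bundle is a scalar. The induced map
\[
f_n:S^{[n]}\to\mathrm{Sym}^n\PP^1=\PP^n
\]
is a Lagrangian fibration (for the dimension of the singular fibres, see \cite{Matsushita}). A section of $f_1$ induces a section of $f_n$.

\begin{lemma}
\label{lem:Hilb}
For every $n\ge1$ one has $\Z[\rho]\subset\Pi(f_n)$.
\end{lemma}

\begin{proof}
Let $Z\subset\PP^1\times\PP^n$ be the universal divisor, with projections $p:Z\to\PP^1$ and $q:Z\to\PP^n$. The map $q$ is a finite map of manifolds, so there is a trace
\[
\mathrm{tr}:q_*p^{-1}\Omega^1_{\PP^1}\to\Omega^1_{\PP^n}.
\]
A germ of the left-hand side at a divisor $D$ is represented by a 1-form $\alpha$ on a neighbourhood $U$ of the support of $D$. On $(f_1^{-1}(U))^{[n]}$, the translation $t_{\mathrm{tr}\,\alpha}$ is the automorphism induced by $t_\alpha$, as one checks on subschemes consisting of $n$ points in distinct fibres. Thus the trace maps $q_*p^{-1}V_{f_1}$ to $V_{f_n}$.

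Since $q_*$ is exact, pull-back by $p$ followed by the trace defines compatible maps
\[
H^1(\PP^1,V_{f_1})\to H^1(\PP^n,V_{f_n}),\qquad H^1(\PP^1,\Omega^1)\to H^1(\PP^n,\Omega^1).
\]
The trace of a logarithmic differential is the logarithmic differential of the norm. The norm of $p^*\cO(1)$ is $\cO(1)$, because the divisors containing a given point form a hyperplane. The second map therefore sends $h$ to $h$, and $\Pi(f_1)\subset\Pi(f_n)$.
\end{proof}

\section{Principal torus bundles as bases}
\label{sec:construction}

Let $f:(Y,\sigma)\to P$ be a Lagrangian fibration with $Y$ compact. Let $T=\C^k/\Gamma$ be a compact complex torus with linear coordinates $u_1,\dots,u_k$, and let $\pi:B\to P$ be a holomorphic principal $T$-bundle. On an open cover $(U_a)$ of $P$, it is given by transition functions $\varphi_{ab}:U_{ab}\to T$. For $z\in\C^k$ put
\[
\omega_{ab}(z):=\sum_jz_j\,\varphi_{ab}^*du_j .
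\]
This is a cocycle of closed holomorphic 1-forms, linear in $z$. We denote its class by $\omega(z)\in H^1(P,\Omega^1_P)$.

We glue the manifolds $f^{-1}(U_a)\times\C^k\times T$, passing from the chart $a$ to the chart $b$ by
\begin{equation}
\label{eq:gluing}
\psi_{ab}(y,z,u)=\bigl(t_{-\omega_{ab}(z)}(y),\ z,\ u+\varphi_{ab}(f(y))\bigr).
\end{equation}
These maps satisfy the cocycle condition by Lemma \ref{lem:translations}. They lie over the identity of $P$, so the resulting complex manifold $\widehat M$ is Hausdorff. It does not change if the cover is refined.

The torus $T$ acts freely on $\widehat M$ through the last coordinate. The maps $(y,z,u)\mapsto((f(y),u),z)$ glue to a proper $T$-equivariant map
\[
(\widehat F,z):\widehat M\to B\times\C^k .
\]
Its second component is a proper submersion, whose fibre over $0$ is $Y\times_PB$.

\begin{lemma}
\label{lem:symplectic}
The forms $\sigma+\sum_jdz_j\wedge du_j$ glue to a holomorphic symplectic form on $\widehat M$.
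\end{lemma}

\begin{proof}
They are symplectic in each chart. Write $\omega^j=f^*\varphi_{ab}^*du_j$. By Lemma \ref{lem:translations} we have $\psi_{ab}^*\sigma=\sigma-\sum dz_j\wedge\omega^j$, while $\psi_{ab}^*du_j=du_j+\omega^j$. The additional terms cancel.
\end{proof}

\begin{proposition}
\label{prop:compact}
Assume that $H^0(P,\Omega^2_P)=0$, and that there is a lattice $\Lambda\subset\C^k$ of rank $2k$ such that $\omega(\lambda)$ lies in the image of $H^1(P,V_f)$ for all $\lambda\in\Lambda$. Then the translation action of $\Lambda$ on $\C^k$ lifts to a symplectic action on $\widehat M$ which commutes with $T$ and preserves $\widehat F$. The quotient $M=\widehat M/\Lambda$ is a compact holomorphic symplectic manifold, and the induced map $F:M\to B$ is a Lagrangian fibration.
\end{proposition}

\begin{proof}
Fix a basis of $\Lambda$. After refining the cover, we find for each basis vector $\lambda$ holomorphic 1-forms $\beta_a$ on $U_a$ such that
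\begin{equation}
\label{eq:period}
\omega_{ab}(\lambda)+\beta_b-\beta_a\in V_f(U_{ab}).
\end{equation}
The sections of $V_f$ and the forms $\omega_{ab}(\lambda)$ are closed. Hence the $d\beta_a$ glue to a holomorphic 2-form on $P$, which vanishes by assumption. In the chart $a$, set
\[
\tau_\lambda(y,z,u)=(t_{\beta_a}(y),\ z+\lambda,\ u).
\]
This map is symplectic since $\beta_a$ is closed.

Over $U_{ab}$, the compositions $\tau_\lambda\circ\psi_{ab}$ and $\psi_{ab}\circ\tau_\lambda$ agree in the last two coordinates. In the first coordinate they are the translations by
\[
\beta_b-\omega_{ab}(z)\qquad\text{and}\qquad\beta_a-\omega_{ab}(z+\lambda),
\]
which coincide by (\ref{eq:period}). So $\tau_\lambda$ is an automorphism of $\widehat M$. It commutes with $T$ and preserves $\widehat F$. The $2k$ automorphisms obtained in this way commute with each other, because translations do, and they define the action of $\Lambda$.

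The map $z:\widehat M\to\C^k$ is proper and equivariant, so the action is free, proper and cocompact. The fibre of $F$ over a point $x\in B$ is a bundle over $\C^k/\Lambda$ with fibre $f^{-1}(\pi(x))$. It is therefore connected, of dimension $\frac12\dim Y+k=\frac12\dim M$. Along it, $u$ is constant and $y$ stays in a fibre of $f$. Hence the smooth fibres of $F$ are Lagrangian.
\end{proof}

\begin{example}
Let $P$ be an elliptic curve and $Y\to P$ a principal elliptic bundle, for instance one of the moduli spaces of \cite{AMT}. Then $V_f$ is the constant sheaf defined by a lattice in $H^0(P,\Omega^1_P)$, and the image of $H^1(P,V_f)$ spans $H^1(P,\Omega_P^1)$ over $\R$. Proposition \ref{prop:compact} thus exhibits any primary Kodaira surface $B\to P$ as the base of a Lagrangian fibration. This fibration is smooth, unlike those constructed below.
\end{example}

\begin{lemma}
\label{lem:pi1}
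In the situation of Proposition \ref{prop:compact}, suppose that $Y$ is simply connected and that $f$ has a holomorphic section. Then $F$ has a holomorphic Lagrangian section, and $\pi_1(M)\cong\pi_1(B)\times\Lambda$.
\end{lemma}

\begin{proof}
A section $s$ of $f$ is Lagrangian, since $H^0(P,\Omega^2_P)=0$. The maps $(p,u)\mapsto(s(p),0,u)$ then glue to a Lagrangian section of $F$.

The existence of $s$ also shows that $P$ is simply connected and that $\pi_2(Y)\to\pi_2(P)$ is onto. Comparing the homotopy sequences of the $T$-bundles $Y\times_PB\to Y$ and $B\to P$, we get $\pi_1(Y\times_PB)\cong\pi_1(B)$. The submersion $M\to\C^k/\Lambda$ gives an exact sequence
\[
1\to\pi_1(Y\times_PB)\to\pi_1(M)\to\Lambda\to1 .
\]
Since $F_*:\pi_1(M)\to\pi_1(B)$ restricts to an isomorphism on the kernel, the map $\pi_1(M)\to\pi_1(B)\times\Lambda$ is an isomorphism.
\end{proof}

From now on, $P=\PP^{n_1}\times\dots\times\PP^{n_m}$ with all $n_i\ge1$. We denote by $h_i$ the pull-back of $h$ from the $i$-th factor, and by $g^{(i)}_{ab}$ the corresponding transition functions. The groups $H^1(P,\cO_P)$ and $H^2(P,\cO_P)$ vanish, so holomorphic principal $T$-bundles over $P$ are classified by their Chern classes
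\[
(c_1,\dots,c_m)\in\Gamma^m=H^2(P,\Gamma),
\]
exactly as smooth ones are. The bundle $B$ with this class has transition functions $\frac1{2\pi i}\sum_ic_i\log g^{(i)}_{ab}$ modulo $\Gamma$. Writing $\langle\,,\rangle$ for the standard bilinear form on $\C^k$, we obtain
\begin{equation}
\label{eq:class}
\omega(z)=\sum_i\langle z,c_i\rangle h_i,\qquad\pi_1(B)=\Gamma/(\Z c_1+\dots+\Z c_m).
\end{equation}

\begin{theorem}
\label{thm:main}
Let $B$ be a holomorphic principal $T$-bundle over a product of projective spaces, where $T$ is either an arbitrary elliptic curve or a power of $\C/\Z[\rho]$. Then there exist a compact holomorphic symplectic manifold $M$ and a Lagrangian fibration $M\to B$ with a holomorphic Lagrangian section, such that
\[
\pi_1(M)\cong\pi_1(B)\times\Z^{2\dim T}.
\]
\end{theorem}

\begin{proof}
Let $k=\dim T$ and $\Lambda=\Z[\rho]^k$. There are numbers $a_i\in\C^*$ with
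\[
\langle\Lambda,c_i\rangle\subset a_i\Z[\rho].
\]
Indeed, if $k=1$ we take $a_i=c_i$ when $c_i\neq0$ and $a_i=1$ otherwise. If $\Gamma=\Z[\rho]^k$, we take all $a_i=1$.

Let $Y_i$ be the manifold $S^{[n_i]}$ with its symplectic form multiplied by $a_i$. By Lemma \ref{lem:Hilb}, the period group of $Y_i\to\PP^{n_i}$ contains $a_i\Z[\rho]$. Let $f:Y=Y_1\times\dots\times Y_m\to P$ be the product fibration. A 1-form on an open subset of $\PP^{n_i}$ which acts trivially on $Y_i$ pulls back to a section of $V_f$. Hence, for $\lambda\in\Lambda$, each class $\langle\lambda,c_i\rangle h_i$ comes from $H^1(P,V_f)$, and by (\ref{eq:class}) so does $\omega(\lambda)$. Proposition \ref{prop:compact} and Lemma \ref{lem:pi1} now apply.
\end{proof}

\begin{corollary}
\label{cor:spheres}
Every Calabi--Eckmann manifold $S^{2p+1}\times S^{2q+1}$ with $p,q\ge1$ is the base of a Lagrangian fibration on a compact holomorphic symplectic manifold with fundamental group $\Z^2$. Every smooth principal bundle over a product of complex projective spaces whose fibre is an even-dimensional real torus is diffeomorphic to the base of a Lagrangian fibration on a compact holomorphic symplectic manifold. In particular, so is every even-dimensional product of odd-dimensional spheres.
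\end{corollary}

\begin{proof}
The Calabi--Eckmann manifolds \cite{CE} are the principal elliptic bundles over $\PP^p\times\PP^q$ for which $(c_1,c_2)$ is a basis of $\Gamma$. For the second assertion, identify the real torus with $(\C/\Z[\rho])^k$. A product of $2k$ odd-dimensional spheres is a principal $(S^1)^{2k}$-bundle over a product of projective spaces, or else a torus.
\end{proof}

\section{The total spaces}
\label{sec:total}

In this section $T$ is an elliptic curve, $m\ge1$, all the $c_i$ are non-zero, and $(M,\sigma_M)$ is the manifold constructed in the proof of Theorem \ref{thm:main}. The vector field $v=\partial/\partial u$ and the 1-form $dz$ are defined on $M$ and have no zeros. They satisfy $\iota_v\sigma_M=-dz$.

Let $M_z$ be the fibre of $M\to\C/\Lambda$ over the class of $z$, and let $Y_z=M_z/T$ be the symplectic reduction. The gluing (\ref{eq:gluing}) respects the factors of $Y$, so
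\[
Y_z=Y_{1,z}\times\dots\times Y_{m,z},
\]
where $Y_{i,z}$ is a deformation of $Y_i$. For small $z$, each $Y_{i,z}$ is again an irreducible hyperk\"ahler manifold. We show that nothing of this product structure survives on $M$.

\begin{lemma}
\label{lem:connection}
For small $z$, the restriction of the $T$-bundle $M_z\to Y_z$ to a factor $Y_{i,z}$ admits no holomorphic connection.
\end{lemma}

\begin{proof}
The curvature of such a connection would be a holomorphic 2-form representing $\pm c_i$ times the pull-back of the hyperplane class. This pull-back is a real class, and it is non-zero because $Y_i\to\PP^{n_i}$ has a section. On a compact K\"ahler manifold, a non-zero real class cannot be of type $(2,0)$.
\end{proof}

\begin{proposition}
\label{prop:tensors}
One has $H^0(M,\Omega^1_M)=\C\,dz$ and $H^0(M,\Omega^2_M)=\C\,\sigma_M$. The algebra of holomorphic endomorphisms of $\cT_M$ is spanned by the identity and by $v\otimes dz$.
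\end{proposition}

\begin{proof}
A holomorphic representation of the compact connected group $T$ is trivial. So all holomorphic tensors on $M$ are $T$-invariant.

Let $\theta$ be a holomorphic 1-form. The function $\theta(v)$ is constant. It vanishes, since otherwise $\theta/\theta(v)$ would be a holomorphic connection, contradicting Lemma \ref{lem:connection}. Thus $\theta$ induces a holomorphic 1-form on $Y_z$, which is zero for small $z$. Consequently $\theta\wedge dz$ vanishes on an open set, hence on $M$, and $\theta$ is a constant multiple of $dz$. Using $\sigma_M$, we deduce that $H^0(M,\cT_M)=\C v$.

Let $A$ be an endomorphism of $\cT_M$. By the above, $Av=av$ for a constant $a$, and $A$ preserves $K=\ker dz$. Fix a small $z$. Along $M_z$, the bundle $K/\cO v$ is the pull-back of $\cT_{Y_z}$, so $A$ induces an endomorphism of $\cT_{Y_z}$. By the K\"unneth formula, this endomorphism preserves each summand $\cT_{Y_{i,z}}$, and it acts there by a scalar $b_i$.

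Let $K_i\subset K|_{M_z}$ be the preimage of the $i$-th summand. If $b_i\ne a$, then $(A-b_i)/(a-b_i)$ is a $T$-invariant projection of $K_i$ onto $\cO v$, that is, a holomorphic connection along $Y_{i,z}$. Hence $b_i=a$ for all $i$. Then $A-a$ induces a map $K/\cO v\to\cO v$ along $M_z$. This is a holomorphic 1-form on $Y_z$, so it is zero. We conclude that $A-a$ vanishes on $K$ over an open set, hence everywhere. Therefore $A-a=w\otimes dz$ for a holomorphic vector field $w$, and $w=bv$ for a constant $b$.

Finally, any holomorphic 2-form can be written as $\sigma_M(A\,\cdot,\cdot)=a\sigma_M-b\,dz\otimes dz$. Skew-symmetry forces $b=0$.
\end{proof}

\begin{theorem}
\label{thm:irreducible}
For every $m\ge2$ there is a compact holomorphic symplectic manifold $M$ of dimension $2m+2$ with the following properties.
\begin{enumerate}
\item $\pi_1(M)\cong\Z^2$ and $b_2(M)\ge16m$.
\item An elliptic curve acts freely on $M$, and every symplectic reduction is a product of $m$ K3 surfaces.
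\item Every connected finite \'etale cover of $M$ has indecomposable tangent bundle, and its holomorphic 2-forms are the multiples of the symplectic form.
\end{enumerate}
\end{theorem}

\begin{proof}
Take all $n_i=1$, and non-zero elements $c_1,\dots,c_m$ generating $\Gamma$. Theorem \ref{thm:main} and (\ref{eq:class}) give $\pi_1(M)=\Lambda$. Assertion (2) holds because deformations of K3 surfaces are K3 surfaces.

The connected finite covers of $M$ are the quotients of $\widehat M$ by sublattices of finite index in $\Lambda$, and the proof of Proposition \ref{prop:tensors} applies to them unchanged. As $(v\otimes dz)^2=0$, their tangent bundles have no idempotent endomorphisms other than $0$ and the identity. This proves (3).

It remains to bound $b_2$. In each factor $Y_i=S$, consider the sixteen components of the two fibres of type $II^*$ which miss the section. Their intersection matrix is that of $E_8(-1)^{\oplus2}$. A translation belongs to a flow preserving the fibres, so it preserves each of these curves $R$. The condition $y_i\in R$ is therefore compatible with the maps $\psi_{ab}$ and $\tau_\lambda$, and it defines a divisor $D_R$ on $M$. The restriction of $D_R$ to $M_0=Y\times_PB$ is the pull-back of $R$.

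Each of our $16m$ curves can also be embedded in a fibre of $f$, by fixing points in the other factors, and then lifted to $Y\times_PB$. The intersection matrix of the divisors $D_R$ with these lifts is that of $E_8(-1)^{\oplus2m}$, which is invertible. Hence the classes of the $D_R$ are linearly independent.
\end{proof}

\begin{remark}
By the decomposition theorem \cite{Beauville}, the fundamental group of a compact K\"ahler holomorphic symplectic manifold contains some $\Z^{4r}$ with finite index. The manifolds of Theorem \ref{thm:irreducible} are thus not homotopy equivalent to any of these. For $m=n_1=1$ and $c_1$ primitive, $B$ is a Hopf surface and $M$ is a fourfold with fundamental group $\Z^3$. Taking products, we see that $\Z^r$ is the fundamental group of a compact holomorphic symplectic manifold for every $r\ge2$.
\end{remark}

When $B$ is simply connected, $\widehat M$ is the universal cover of $M$, and the compact group $T$ acts freely on it. We combine this fact with the induction argument used by Auslander and Kuranishi for flat manifolds \cite{AK}.

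\begin{theorem}
\label{thm:finite}
For every finite group $G$ there is a Lagrangian fibration $M_G\to B_G$ on a compact holomorphic symplectic manifold such that
\[
\pi_1(B_G)\cong G,\qquad\pi_1(M_G)\cong\Z^{2N}\rtimes G
\]
for some $N$.
\end{theorem}

\begin{proof}
We may assume $G\ne1$. Let $M\to B=S^3\times S^3$ be as in Corollary \ref{cor:spheres}. For each subgroup $C\subset G$ of prime order, choose an embedding $C\hookrightarrow T$. For any set $Z$ on which $T$ acts, put
\[
I(Z):=\prod_C\{\phi:G\to Z\ :\ \phi(cg)=c\cdot\phi(g)\text{ for all }c\in C,\ g\in G\}.
\]
The group $G$ acts on $I(Z)$ by $(g'\phi)(g)=\phi(gg')$. Evaluation at coset representatives identifies $I(Z)$ with $Z^N$, where $N=\sum_C[G:C]$. Under this identification, $G$ acts by permutations of the factors composed with elements of $T^N$. In particular it preserves the product symplectic form on $I(\widehat M)$.

A non-trivial element $c\in C$ has no fixed point in the factor of $I(B)$ indexed by $C$, because $(c\phi)(1)=c\cdot\phi(1)\ne\phi(1)$. Every non-trivial subgroup of $G$ contains such an element, so $G$ acts freely on $I(B)$, and hence on $I(M)$. We put $B_G=I(B)/G$ and $M_G=I(M)/G$. The product fibration descends to these quotients, and $\pi_1(B_G)=G$.

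Let $T$ act trivially on $\Lambda$. Since the actions of $T$ and $\Lambda$ on $\widehat M$ commute, the group $I(\Lambda)\rtimes G$ acts on the simply connected manifold $I(\widehat M)$. This action is free and proper, with quotient $M_G$.
\end{proof}

\begin{remark}
The fundamental group of a compact K\"ahler holomorphic symplectic manifold is torsion-free. Indeed, its universal cover is $\C^{2r}\times\prod Y_i$ with $Y_i$ irreducible hyperk\"ahler, and deck transformations act separately on $\C^{2r}$, by isometries, and on $\prod Y_i$ \cite{Beauville}. One of finite order has a fixed point on $\C^{2r}$. It also permutes the symplectic forms of the $Y_i$, hence the basis of $H^*(\prod Y_i,\cO)$ formed by the non-zero monomials in their conjugates. Its holomorphic Lefschetz number on $\prod Y_i$ is therefore positive. So it has a fixed point there too, and must be trivial.
\end{remark}

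\section{Simply connected K\"ahler reductions}
\label{sec:converse}

In the manifolds of section \ref{sec:total}, the elliptic bundle over the reduction is pulled back by Lagrangian fibrations of the factors. We show that, on the level of cohomology, compactness leaves no other choice.

Recall that an irreducible hyperk\"ahler manifold $Y$ of dimension $2n$ carries the Beauville--Bogomolov form $q$ on $H^2(Y,\C)$, see \cite{Beauville,Huybrechts}. The space $H^{1,1}(Y)$ is the orthogonal complement of $\sigma$ and $\bar\sigma$, and $q$ has signature $(1,b_2-3)$ on its real part. The Fujiki relation says that $\int_Ya^{2n}$ is a fixed positive multiple of $q(a)^n$. It implies that, when $q(a)=0$, the number $\int_Ya^n\bar a^n$ is a fixed positive multiple of $q(a,\bar a)^n$. The pull-back of the hyperplane class by a Lagrangian fibration is isotropic for $q$.

\begin{theorem}
\label{thm:converse}
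Let an elliptic curve $T=\C/\Gamma$ act freely and holomorphically on a compact holomorphic symplectic manifold $(M,\sigma_M)$, with generating vector field $v$. Assume that $\iota_v\sigma_M=-\mu^*dz$ for a holomorphic map $\mu:M\to\C/\Lambda$ with connected fibres onto an elliptic curve. Assume also that $Y=\mu^{-1}(0)/T$ is simply connected and K\"ahler, and let $Y=\prod Y_i$ be its decomposition into irreducible hyperk\"ahler manifolds. Then the Chern class of the $T$-bundle $\mu^{-1}(0)\to Y$ is of the form
\[
\sum_ih_i\otimes c_i\in H^2(Y,\Z)\otimes\Gamma,
\]
where $c_i\in\Gamma$, $h_i\in\mathrm{NS}(Y_i)$ and $q_i(h_i)=0$.
\end{theorem}

\begin{proof}
We begin with the argument of Duistermaat and Heckman \cite{DH}. The map $\mu$ is a $T$-invariant submersion. The quotients $Y_z=\mu^{-1}(z)/T$, for $z\in\C$, form a smooth family of compact manifolds, say of dimension $2n$, with reduced symplectic forms $\sigma_z$. We identify their cohomology with that of $Y$.

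Let $\theta$ be a smooth $\C$-valued connection form for $M\to M/T$. The form $\sigma_M-dz\wedge\theta$ is invariant and horizontal, so it descends to $M/T$. It restricts to $\sigma_z$ on $Y_z$, and its differential is $dz\wedge d\theta$. Hence
\[
[\sigma_z]=[\sigma_0]+ze,
\]
where $e=[d\theta|_Y]$ is, up to sign, the image of the Chern class in $H^2(Y,\C)$. Decompose this class along the factors of $Y$:
\[
[\sigma_z]=\sum_ia_i(z),\qquad a_i(z)=s_i+ze_i\in H^2(Y_i,\C).
\]
Here $s_i$ is the class of a symplectic form on $Y_i$. Put $2n_i=\dim Y_i$.

We have $\sigma_z^{n+1}=0$. One K\"unneth component of this class is a non-zero multiple of $a_i^{n_i+1}\prod_{j\ne i}a_j^{n_j}$. For small $z$ the classes $a_j^{n_j}$ are non-zero. So $a_i^{n_i+1}=0$ for small $z$, hence for all $z$, and the Fujiki relation gives $q_i(a_i(z))=0$. It follows that
\[
\int_{Y_z}\sigma_z^n\bar\sigma_z^n=\kappa\prod_iq_i\bigl(a_i(z),\overline{a_i(z)}\bigr)^{n_i}
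\]
for a constant $\kappa>0$. The left-hand side is a non-zero $\Lambda$-periodic function of $z$, and each factor on the right is a polynomial in $z$ and $\bar z$. Therefore the product is constant, and so is each factor. Expanding $q_i(a_i)$ and $q_i(a_i,\bar a_i)$, we obtain
\[
q_i(e_i,s_i)=q_i(e_i,\bar s_i)=q_i(e_i,e_i)=q_i(e_i,\bar e_i)=0 .
\]

Thus $\mathrm{Re}\,e_i$ and $\mathrm{Im}\,e_i$ span an isotropic subspace of $H^{1,1}(Y_i,\R)$. By the signature of $q_i$, this subspace has dimension at most one. If $\gamma,\gamma'$ is a basis of $\Gamma$, then $e_i=\gamma x+\gamma'x'$ with $x,x'\in H^2(Y_i,\Z)$, and $x,x'$ span the same real subspace. As $H^2(Y_i,\Z)$ is torsion-free, they are integer multiples of a single isotropic integral class $h_i$ of type $(1,1)$.
\end{proof}

\end{document}
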